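\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\X}{{\bf X}}
\newcommand{\W}{{\bf W}}
\newcommand{\I}{{\bf I}}
\newcommand{\J}{{\bf J}}
\newcommand{\RR}{{\bf R}}
\newcommand{\ee}{{\bf e}}
\newcommand{\FF}{\mathfrak{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\one}{\mathds{1}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A SHORT PROOF OF THE SEMICIRCLE LAW]{\bf A SHORT PROOF OF THE SEMICIRCLE LAW FOR RANDOM MATRICES WITH DEPENDENT ENTRIES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the semicircle law of G\"otze, Naumov and Tikhomirov for symmetric random matrices with conditionally centered entries of unequal variances. One approximate integration by parts bounds the mean square distance between the diagonal entries of the resolvent and the Stieltjes transform of the semicircle law. There is no truncation, no comparison with Gaussian matrices and no counting of graphs. The argument needs no uniform bound on the row sums of the variances, and it also gives convergence in probability.
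\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\X_n=\{X_{ij}\}_{i,j=1}^n$ be a real symmetric random matrix whose entries, which may depend on $n$, have mean zero and finite variances $\sigma_{ij}^2$. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $\W:=n^{-1/2}\X_n$, we write
$$
\mathcal F^{\X_n}(x):=\frac1n\sum_{i=1}^n\one(\lambda_i\le x),\qquad F^{\X_n}(x):=\E\mathcal F^{\X_n}(x).
$$
The semicircle law has density $(2\pi)^{-1}\sqrt{4-x^2}$ on $[-2,2]$, and $G$ stands for its distribution function.

The convergence of $F^{\X_n}$ to $G$ for independent entries of equal variance goes back to Wigner~\cite{Wigner}. Pastur~\cite{Pastur} obtained it under Lindeberg's condition, and G\"otze and Tikhomirov~\cite{GT} replaced independence by assumptions of martingale type. G\"otze, Naumov and Tikhomirov~\cite{GNT,GNT2} allowed both dependence and unequal variances, in the following setting.

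For $i\le j$ let $\FF^{(i,j)}=\FF^{(j,i)}$ be the $\sigma$-algebra generated by all entries of $\X_n$ other than $X_{ij}$ and $X_{ji}$. Put
$$
L_n(\tau):=\frac1{n^2}\sum_{i,j=1}^n\E X_{ij}^2\one(|X_{ij}|\ge\tau\sqrt n),\qquad B_i^2:=\frac1n\sum_{j=1}^n\sigma_{ij}^2 .
$$
With all limits taken as $n\to\infty$, the hypotheses of~\cite{GNT} are
\begin{align}
&\E(X_{ij}|\FF^{(i,j)})=0\quad\text{for all } i,j;\label{eq:mean}\\
&\frac1{n^2}\sum_{i,j=1}^n\E\big|\E(X_{ij}^2|\FF^{(i,j)})-\sigma_{ij}^2\big|\to0;\label{eq:condvar}\\
&L_n(\tau)\to0\quad\text{for every }\tau>0;\label{eq:lind}\\
&\frac1n\sum_{i=1}^n|B_i^2-1|\to0;\label{eq:rows}\\
&\sup_n\max_{1\le i\le n}B_i<\infty.\label{eq:bounded}
\end{align}
The main theorem of that paper, \cite[Theorem~1.1]{GNT}, asserts that they imply $\sup_x|F^{\X_n}(x)-G(x)|\to0$. Its proof truncates and recenters the entries, interpolates between $\X_n$ and a Gaussian matrix, and then computes the moments of the Gaussian matrix by a classification of graphs.

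The authors of~\cite{GNT} conjectured that~\eqref{eq:bounded} is superfluous. Chin~\cite[Theorem~1.6 and Remark~1.7]{Chin} confirmed this. For independent entries he gave a direct proof by truncation, the rank inequality and the moment method; for dependent entries he relies on the Gaussian comparison of~\cite{GNT2}. Gaussian comparison is also the method of Merlev\`ede, Peligrad and Peligrad~\cite{MPP} for entries that are martingale differences.

Our purpose is to prove the theorem of~\cite{GNT} without any of these steps. We obtain it in a somewhat stronger form.

\begin{theorem}\label{th:main}
Under conditions~\eqref{eq:mean}--\eqref{eq:rows},
$$
\sup_x|F^{\X_n}(x)-G(x)|\le\E\sup_x|\mathcal F^{\X_n}(x)-G(x)|\to0\quad\text{as } n\to\infty.
$$
\end{theorem}

Independent entries satisfy~\eqref{eq:mean} and~\eqref{eq:condvar}. Thus Theorem~\ref{th:main} also contains the independent case, the Gaussian comparison and the Gaussian case, \cite[Theorems~1.2--1.4]{GNT}.

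The proof is shortest if we work with conditional variances throughout. Set
$$
v_{ij}=v_{ji}:=\E(W_{ij}^2|\FF^{(i,j)}),\qquad V_i:=\sum_{j=1}^nv_{ij},\qquad \delta_n:=\frac1n\sum_{i=1}^n\E|V_i-1|.
$$
For $\im z>0$ let
$$
\RR(z)=\{R_{ij}(z)\}_{i,j=1}^n:=(\W-z\I)^{-1},\qquad s(z):=\int\frac{dG(x)}{x-z}.
$$
We deduce Theorem~\ref{th:main} from an inequality that holds for each $n$.

\begin{theorem}\label{th:resolvent}
If~\eqref{eq:mean} holds, then for $0<\tau\le1$ and $\im z\ge2$
$$
\frac1n\sum_{i=1}^n\E|R_{ii}(z)-s(z)|^2\le4\big(\tau+L_n(\tau)+\delta_n\big).
$$
\end{theorem}

\begin{remark}
Conditions~\eqref{eq:condvar} and~\eqref{eq:rows} serve only to show that $\delta_n\to0$. In Theorem~\ref{th:main} they may be replaced by this one requirement, which is the analogue of the variance condition in the martingale central limit theorem~\cite{Brown}. The next example shows that it is strictly weaker.
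\end{remark}

\begin{example}
Let $\kappa$ and $\varepsilon_{ij}$, $i\le j$, be independent symmetric random signs, and put $X_{ij}=\varepsilon_{ij}(1+\kappa(-1)^{i+j})^{1/2}$. Then~\eqref{eq:mean} and~\eqref{eq:lind} hold. Any single entry determines $\kappa$, so for $n\ge2$ we have $nv_{ij}=1+\kappa(-1)^{i+j}$, while $\sigma_{ij}^2=1$. Hence the left side of~\eqref{eq:condvar} equals $1$, but $\delta_n\le1/n$.
\end{example}

The tools used below are known. Approximate integration by parts comes from Stein's method~\cite{Stein}. It was applied to resolvents by Khorunzhy, Khoruzhenko and Pastur~\cite{KKP}, and expansions in one entry under conditions like~\eqref{eq:mean} occur in~\cite{GT,GNT}. Using such an expansion to bound a moment of an error term by itself is a standard device; see~\cite{KKP}, Lee and Schnelli~\cite{LS}, and especially He, Knowles and Rosenthal~\cite{HKR}, who treat independent entries with bounded moments of all orders. The approximate system $1+zR_{ii}+R_{ii}\sum_jv_{ij}R_{jj}\approx0$, with deterministic $v_{ij}$, is familiar from the theory of matrices with a variance profile, for instance from~\cite{EYY}. Working at large $\im z$ is also classical~\cite{PS}.

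The simplification comes from the choice of test function. We multiply the $i$-th equation of this system by $\overline{R_{ii}-s}$ and sum over $i$. The derivation of the system, its stability and the concentration of $R_{ii}$ then reduce to one inequality. Since $v_{ij}=v_{ji}$, its main term involves the variances only through the row sums $V_i$.

Section~\ref{sec:resolvent} contains the proof of Theorem~\ref{th:resolvent}, and Section~\ref{sec:main} the routine passage to Theorem~\ref{th:main}.

We write $\|\cdot\|$ for the operator norm and $\ee_1,\dots,\ee_n$ for the standard basis. The indices $i,j$ run from $1$ to $n$. We shall use the elementary facts
\begin{equation}\label{eq:facts}
\RR^T=\RR,\qquad \|\RR\|\le\frac1{\im z},\qquad |s|\le\frac1{\im z},\qquad s^2+zs+1=0 .
\end{equation}

\section{Proof of Theorem~\ref{th:resolvent}}\label{sec:resolvent}

Fix $z$ with $\im z\ge2$ and put
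$$
D_i:=R_{ii}-s,\qquad \Delta:=\frac1n\sum_i\E|D_i|^2,\qquad f_{ij}:=R_{ij}\overline{D_i}.
$$
By~\eqref{eq:facts}, for every real symmetric $\W$,
\begin{equation}\label{eq:bounds}
\|\RR\|\le\tfrac12,\qquad |s|\le\tfrac12,\qquad |D_i|\le1,\qquad \sum_j|R_{ij}|^2\le\tfrac14 .
\end{equation}

\subsection{Integration by parts}
The error in the next lemma grows only quadratically in $\xi$. This is why no truncation is needed.

\begin{lemma}\label{l:parts}
Let $\xi$ be a real random variable with $\E\xi^2<\infty$, and let $\eta$ be a random vector with $\E(\xi|\eta)=0$. Put $v:=\E(\xi^2|\eta)$. Let $f(x)=\varphi(x,\eta)$ for a bounded smooth complex function $\varphi$, and suppose that $|f'(x)|\le\frac12$ and $|f''(x)|\le\frac12$ for all real $x$. Then
$$
\big|\E\big(\xi f(\xi)-vf'(\xi)\big)\big|\le2\E\xi^2\min(1,|\xi|).
$$
\end{lemma}

\begin{proof}
Let $h(x):=\min(1,|x|)$. For $|t|\le|\xi|$ we have $|f'(t)-f'(0)|\le h(\xi)$, and therefore $|f(\xi)-f(0)-\xi f'(0)|\le|\xi|h(\xi)$. Consequently
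$$
\xi f(\xi)-vf'(\xi)=\xi f(0)+(\xi^2-v)f'(0)+r,\qquad |r|\le(\xi^2+v)h(\xi).
$$
The first two terms on the right have mean zero, because $f(0)$ and $f'(0)$ are bounded functions of $\eta$. It remains to check that $\E vh(\xi)\le\E\xi^2h(\xi)$, which is a case of Chebyshev's association inequality. Indeed, $(\xi^2-v)(h(\xi)-h(\sqrt v))\ge0$, so that
\[
\E(\xi^2-v)h(\xi)\ge\E(\xi^2-v)h(\sqrt v)=0.\qedhere
\]
\end{proof}

We shall apply the lemma to $f_{ij}$ as a function of $\xi=W_{ij}=W_{ji}$, with $\eta$ the vector of the remaining entries, so that $v=v_{ij}$. A prime denotes the derivative in this variable. The matrix $\J:=\W'$ equals $\ee_i\ee_j^T+\ee_j\ee_i^T$ if $i\ne j$ and $\ee_i\ee_i^T$ if $i=j$. In both cases $\|\J\|=1$. Hence $\RR'=-\RR\J\RR$ and $\RR''=2\RR\J\RR\J\RR$ have norm at most $\frac14$, and the product rule gives
$$
|f_{ij}|\le\tfrac12,\qquad |f_{ij}'|\le\tfrac14+\tfrac12\cdot\tfrac14<\tfrac12,\qquad |f_{ij}''|\le\tfrac14+2\cdot\tfrac14\cdot\tfrac14+\tfrac12\cdot\tfrac14=\tfrac12 .
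$$
So the hypotheses of the lemma hold. The same formula for $\RR'$ gives
$$
f_{ij}'=-R_{ii}R_{jj}\overline{D_i}-
\begin{cases}
R_{ij}^2\overline{D_i}+2|R_{ij}|^2\overline{R_{ii}},& i\ne j,\\
|R_{ii}|^2\overline{R_{ii}},& i=j.
\end{cases}
$$
In either case the term after the brace has modulus at most $2|R_{ij}|^2$. Since $R_{ii}R_{jj}-s^2=D_iR_{jj}+sD_j$, we obtain
\begin{equation}\label{eq:derivative}
\begin{split}
|f_{ij}'+s^2\overline{D_i}|&\le\tfrac12|D_i|^2+\tfrac12|D_i||D_j|+2|R_{ij}|^2\\
&\le\tfrac34|D_i|^2+\tfrac14|D_j|^2+2|R_{ij}|^2 .
\end{split}
\end{equation}

\subsection{The mean square estimate}
The identity $\W\RR=\I+z\RR$ and~\eqref{eq:facts} give
$$
\sum_jW_{ij}R_{ij}=1+zR_{ii}=zD_i-s^2 .
$$
Multiplying by $\overline{D_i}$, we get $z|D_i|^2=\sum_jW_{ij}f_{ij}+s^2\overline{D_i}$. Now average over $i$ and take expectations. The result is $z\Delta=\mathbb A_1+\mathbb A_2+\mathbb A_3$, where
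\begin{align*}
\mathbb A_1&:=\frac1n\sum_{i,j}\E\big(W_{ij}f_{ij}-v_{ij}f_{ij}'\big),\\
\mathbb A_2&:=\frac1n\sum_{i,j}\E v_{ij}\big(f_{ij}'+s^2\overline{D_i}\big),\\
\mathbb A_3&:=\frac1n\sum_i\E(1-V_i)s^2\overline{D_i}.
\end{align*}
To bound these terms, note that
$$
\frac1n\sum_{i,j}\E W_{ij}^2\one(|W_{ij}|\ge\tau)=L_n(\tau),\qquad \frac1n\sum_{i,j}\E W_{ij}^2=\frac1n\sum_i\E V_i\le1+\delta_n .
$$
Lemma~\ref{l:parts} and the inequality $\min(1,|x|)\le\tau+\one(|x|\ge\tau)$ yield
$$
|\mathbb A_1|\le2\tau(1+\delta_n)+2L_n(\tau).
$$
For $\mathbb A_2$ we use~\eqref{eq:derivative}. As $v_{ij}=v_{ji}$ and $|D_i|\le1$,
$$
\frac1n\sum_{i,j}\E v_{ij}\big(\tfrac34|D_i|^2+\tfrac14|D_j|^2\big)=\frac1n\sum_i\E V_i|D_i|^2\le\Delta+\delta_n .
$$
Moreover $v_{ij}\le\tau^2+\E(W_{ij}^2\one(|W_{ij}|\ge\tau)\,|\,\FF^{(i,j)})$, so the last bound in~\eqref{eq:bounds} gives $n^{-1}\sum_{i,j}\E v_{ij}|R_{ij}|^2\le\frac14(\tau^2+L_n(\tau))$. Thus
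$$
|\mathbb A_2|\le\Delta+\delta_n+\tfrac12\big(\tau^2+L_n(\tau)\big).
$$
Finally, $|\mathbb A_3|\le\frac14\delta_n$ by~\eqref{eq:bounds}. Adding the three bounds and using $|z|\ge2$ and $\tau\le1$, we find
$$
2\Delta\le|z|\Delta\le\Delta+\tfrac52\tau+\tfrac52L_n(\tau)+\tfrac{13}4\delta_n .
$$
Since $\Delta\le1$ is finite, we may subtract it from both sides. This proves Theorem~\ref{th:resolvent}.\qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

The inequality in the statement holds because $F^{\X_n}=\E\mathcal F^{\X_n}$. We prove the convergence. By the triangle inequality, $\delta_n$ is at most the sum of the left sides of~\eqref{eq:condvar} and~\eqref{eq:rows}, so $\delta_n\to0$. The Stieltjes transform of $\mathcal F^{\X_n}$ is $S_n(z):=n^{-1}\Tr\RR(z)$. For $\im z\ge2$ and $0<\tau\le1$, the Cauchy--Schwarz inequality and Theorem~\ref{th:resolvent} give
$$
\E|S_n(z)-s(z)|^2\le4\big(\tau+L_n(\tau)+\delta_n\big).
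$$
Let $n\to\infty$, using~\eqref{eq:lind}, and then let $\tau\to0$. We conclude that $S_n(z)\to s(z)$ in probability, in particular at the points $z_k:=(2+1/k)\sqrt{-1}$, $k\ge1$.

We now use the continuity theorem for Stieltjes transforms in the following form: \emph{if $H_n$ are probability distribution functions whose Stieltjes transforms converge to $s$ at every $z_k$, then $\sup_x|H_n(x)-G(x)|\to0$.} For completeness we recall why. Since $(x-z_k)^{-1}$ vanishes as $|x|\to\infty$, any vague limit point of $dH_n$ has Stieltjes transform equal to $s$ at every $z_k$, and hence on the upper half-plane by analyticity. By the inversion formula this limit point is $dG$. Helly's theorem then gives $H_n\to G$ weakly, and the convergence is uniform because $G$ is continuous.

We may place all $\X_n$ on one probability space. By a diagonal argument, every subsequence has a further subsequence along which, almost surely, $S_n(z_k)\to s(z_k)$ for all $k$. Along it $\sup_x|\mathcal F^{\X_n}(x)-G(x)|$ tends to zero almost surely, and also in mean, as it is bounded by $1$. Hence $\E\sup_x|\mathcal F^{\X_n}(x)-G(x)|\to0$ along the full sequence.\qed

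\begin{thebibliography}{99}

\bibitem{Brown}
B.~M. Brown, \emph{Martingale central limit theorems}, Ann. Math. Statist. \textbf{42} (1971), 59--66.

\bibitem{Chin}
C.~W. Chin, \emph{Necessary and sufficient conditions for convergence to the semicircle distribution}, arXiv:2105.09519 (2021).

\bibitem{EYY}
L.~Erd\H{o}s, H.-T. Yau and J.~Yin, \emph{Bulk universality for generalized Wigner matrices}, Probab. Theory Related Fields \textbf{154} (2012), 341--407; arXiv:1001.3453.

\bibitem{GNT}
F.~G\"otze, A.~Naumov and A.~Tikhomirov, \emph{Semicircle law for a class of random matrices with dependent entries}, arXiv:1211.0389 (2012).

\bibitem{GNT2}
F.~G\"otze, A.~Naumov and A.~Tikhomirov, \emph{Limit theorems for two classes of random matrices with dependent entries}, Theory Probab. Appl. \textbf{59} (2015), 23--39.

\bibitem{GT}
F.~G\"otze and A.~Tikhomirov, \emph{Limit theorems for spectra of random matrices with martingale structure}, Teor. Veroyatn. Primen. \textbf{51} (2006), no.~1.

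\bibitem{HKR}
Y.~He, A.~Knowles and R.~Rosenthal, \emph{Isotropic self-consistent equations for mean-field random matrices}, Probab. Theory Related Fields \textbf{171} (2018), 203--249; arXiv:1611.05364.

\bibitem{KKP}
A.~M. Khorunzhy, B.~A. Khoruzhenko and L.~A. Pastur, \emph{Asymptotic properties of large random matrices with independent entries}, J. Math. Phys. \textbf{37} (1996), 5033--5060.

\bibitem{LS}
J.~O. Lee and K.~Schnelli, \emph{Local law and Tracy--Widom limit for sparse random matrices}, Probab. Theory Related Fields \textbf{171} (2018), 543--616.

\bibitem{MPP}
F.~Merlev\`ede, C.~Peligrad and M.~Peligrad, \emph{On the universality of spectral limit for random matrices with martingale differences entries}, arXiv:1306.2048 (2013).

\bibitem{Pastur}
L.~A. Pastur, \emph{Spectra of random selfadjoint operators}, Russian Math. Surveys \textbf{28} (1973), 1--67.

\bibitem{PS}
L.~Pastur and M.~Shcherbina, \emph{Eigenvalue Distribution of Large Random Matrices}, Math. Surveys Monogr. 171, Amer. Math. Soc., 2011.

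\bibitem{Stein}
C.~Stein, \emph{A bound for the error in the normal approximation to the distribution of a sum of dependent random variables}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol.~2, 1972, 583--602.

\bibitem{Wigner}
E.~P. Wigner, \emph{On the distribution of the roots of certain symmetric matrices}, Ann. of Math. \textbf{67} (1958), 325--327.

\end{thebibliography}

\end{document}
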